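# $\mathcal W$ structure of the generalized Frenkel–Kac construction for $SU(N)$-level $k$ Kac–Moody algebra

Claude

*Autonomous unpublished manuscript*

**Abstract**

The minimal strong generators of the $\mathcal W$ algebra of $SU(N)_k$ parafermions are determined for every $N$, and are given by one closed formula in $N-1$ compactified free bosons. For the universal algebra the spin content is the same at all complex levels $k\neq0$. For the unitary theory at integer level it is expressed exactly through the indecomposable traces of matrices of sizes $k$, $k-1$ and $k-2$. As a consequence, the highest spin needed at level $k\ge2$, over all ranks, equals the Nagata–Higman nilpotency index of $k$.

## 1 Introduction

The modes $J^a_{kn}$ of a level one Kac–Moody (KM) algebra form a *winding* subalgebra of level $k$ [2]. Marotta [1] used this embedding to argue that the $\mathcal W_k$ algebra of $SU(2)_k$ parafermions lives in the Fock space of one compactified boson. He computed the spins two and three to lowest order in a background charge, and left the structure at higher rank open. The exact stress tensor of this realization is given in [3].

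A full description needs a formula for the higher spin fields and a proof of which ones are independent. For $SU(2)$ the second problem is settled. The universal parafermion algebra is strongly generated in spins $2,3,4,5$ [4,5] for every $k\ne0$ [6], and its unitary quotient is a $\mathcal W_k$ minimal model [7].

At higher rank, Dong and Wang [8] showed that spins two and three generate the algebra under repeated operator products, but this does not give the fields on which the OPE closes. Creutzig and Linshaw [9] proved that finitely many fields suffice at generic level, and for $SU(3)$ they gave 30 fields, stated to be a minimal set. I know of no determination for general $N$.

In this paper I solve both problems for all $N$. For $SU(3)$ the universal algebra turns out to have 25 generators, so the set of [9] is not minimal.

Two ideas are taken from earlier work. One is that quantum corrections to relations among classical invariants remove generators [11]. The other is to map the parafermion algebra to the $C_2$ algebra of the currents, as Arakawa, Lam and Yamada did for $SU(2)$ [10]. Here a closed form of that map is used to compute the corrections.

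Section 2 constructs the fields from the bosons. Section 3 states and proves the spin content, first for the universal algebra and then at integer level. Section 4 gives examples and remarks.

## 2 Winding construction of KM algebras

Let $Q(\zeta)=q-ip\ln\zeta+i\sum_{n\ne0}a_n\zeta^{-n}/n$ be $N-1$ bosons compactified on the root lattice of $SU(N)$. The operators $U^\alpha(\zeta)=c_\alpha:e^{i\alpha\cdot Q(\zeta)}:$, with cocycles $c_\alpha$, give the level one currents [12]. The winding currents are

$$e_\alpha(w)=\frac1{kw}\sum_{\zeta^k=w}\zeta\,U^\alpha(\zeta),\qquad h(n)=h\cdot a_{kn}.\tag{1}$$

They form an integrable representation of level $k$, hence a faithful module of the simple affine vertex algebra $L_k(sl_N)$. As in [1], I split

$$Q=X+\phi,\qquad \phi(\zeta)=i\sum_{k\nmid n}\frac{a_n}{n}\zeta^{-n}.$$

To treat all levels together, let $k$ be any nonzero complex number and let $V$ be the universal vacuum module of

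$$[e_{ij}(m),e_{ab}(n)]=\delta_{ja}e_{ib}(m+n)-\delta_{bi}e_{aj}(m+n)+mk\,\delta_{ja}\delta_{bi}\delta_{m+n,0},$$

with indices in $\{1,\dots,N\}$. *Spin* means the grading by mode number, and $Y(u,z)=\sum u_{(n)}z^{-n-1}$ is the field of a state $u$.

### 2.1 Relationship with parafermions

The subspace of zero Cartan charge factorizes as $V^0=H\otimes\mathcal N^k$. Here $H$ is generated by the $e_{ii}$, and its commutant $\mathcal N^k$ is the universal parafermion algebra of $SU(N)$. For a positive integer $k$, its image $\mathcal K_k$ in $L_k(sl_N)$ is the unitary parafermion algebra. Let $\Pi:V^0\to\mathcal N^k$ be the projection on the vacuum of $H$.

Let $c=(i_1\dots i_m)$ be an oriented cycle on $m\ge2$ distinct indices, written with its smallest index first. For $r\in\mathbb Z_{\ge0}^m$ put

$$E_c^r=e_{i_1i_2}(-1-r_1)\cdots e_{i_mi_1}(-1-r_m)\mathbf 1,\qquad W_c^r=\Pi E_c^r .\tag{2}$$

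The spin is $m+\sum r_j$.

Let $\alpha_j$ be the roots along $c$, and $\Gamma=e_{\alpha_1}(z_1)\cdots e_{\alpha_m}(z_m)\mathbf 1$. For $n>0$ the mode $h(n)$ acts on $\Gamma$ by the scalar $\sum_j\alpha_j(h)z_j^n$. Therefore, as for the $Z$ operators of [13],

$$\Gamma=\exp\Big(\sum_j\sum_{n>0}\frac{\alpha_j(-n)z_j^n}{kn}\Big)\,\Pi\Gamma .$$

Take the fields of both sides in the representation (1), with $w_j=z+z_j$. Since $\sum\alpha_j=0$,

$$e_{\alpha_1}(w_1)\cdots e_{\alpha_m}(w_m)=\;:e^{i\sum_j\alpha_j\cdot X(w_j^{1/k})}:\,Y(\Pi\Gamma,z).$$

Now insert (1) and normal order the left side. The oscillators of $X$ cancel. With $\epsilon=e^{2\pi i/k}$ and $\zeta_j=\epsilon^{l_j}w_j^{1/k}$, what remains is

$$Y(\Pi\Gamma,z)=\pm\frac1{k^m}\sum_{l\in\mathbb Z_k^m}\ \prod_{j=1}^m\frac{\zeta_j\,\epsilon^{l_j\alpha_j\cdot p}}{w_j}\;\frac{:e^{i\sum_j\alpha_j\cdot\phi(\zeta_j)}:}{(\zeta_1-\zeta_2)\cdots(\zeta_{m-1}-\zeta_m)(\zeta_1-\zeta_m)} .\tag{3}$$

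The overall sign is the product of the cocycles. The field of $W_c^r$ is the coefficient of $z_1^{r_1}\cdots z_m^{r_m}$ in the expansion of (3) for $|z|>|z_1|>\dots>|z_m|$. The formula is exact. Its terms with unequal $l_j$ are not polynomial in the oscillators, as is already the case for the stress tensor [3].

## 3 Realization of the $\mathcal W$ algebra

A set of fields *strongly generates* an algebra if the normally ordered products of these fields and their derivatives span it. Let $\mathcal D$ be the span of all $\partial u$ and $u_{(-1)}v$ with $u,v$ of positive spin. A homogeneous set is a minimal strong generating set exactly when it is a basis of the states of positive spin modulo $\mathcal D$ [14]. Let $P(q)$ count such a basis by spin. I shall prove three statements.

**(A)** *For every $N\ge2$ and every complex $k\ne0$, the following fields form a minimal strong generating set of $\mathcal N^k$:*

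1. *$W_{(ij)}^{(s,0)}$, for $i<j$ and $0\le s\le3$;*
2. *for every cycle $c$ of length $m\ge3$, the fields $W_c^r$ where $r$ is zero, one of the first $m-1$ unit vectors, or twice any unit vector;*
3. *$W_{(ijl)}^{(2,1,0)}$, for $i<j<l$.*

*Thus*

$$P(q)=\binom N2(q^2+q^3+q^4+q^5)+\binom N3q^6+\sum_{m=3}^N\binom Nm(m-1)!\,q^m\big[1+(m-1)q+mq^2\big].\tag{4}$$

For the unitary theory, consider the traces $\mathrm{Tr}(Y_{i_1}\cdots Y_{i_m})$ of generic $n\times n$ matrices in which each of $Y_1,\dots,Y_m$ occurs once. Let $\tau_m(n)$ be the dimension of their span modulo products of shorter traces. Let $\tau'_m(n)$ be the dimension left when one also divides by the traces in which $Y_1$ and $Y_2$ are not cyclic neighbours. Both numbers are zero for $n=0$.

**(B)** *For every integer $k\ge2$, a subset of the same fields minimally generates $\mathcal K_k$, with*

$$P(q)=\binom N2\sum_{d=2}^{\min(k,5)}q^d+\mathbf 1_{k\ge5}\binom N3q^6+\sum_{m=3}^N\binom Nm q^m\Big[\tau_m(k)+(m-1)\tau_m(k-1)\,q+\binom m2\tau'_m(k-2)\,q^2\Big].\tag{5}$$

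The algebra $\mathcal K_1$ is trivial. The Nagata–Higman index $\nu(k)$ is the least $d$ such that the identity $x^k=0$ implies $x_1\cdots x_d=0$ in associative complex algebras.

**(C)** *For $k\ge2$, the highest spin of a minimal generator of $\mathcal K_k$ is at most $\nu(k)$ for every $N$, and equals $\nu(k)$ when $N\ge\nu(k)$.*

### 3.1 Reduction to polynomials

Take homogeneous $u=h\otimes a$ and $v=h'\otimes a'$ in $H\otimes\mathcal N^k$. Then
$$u_{(n)}v=\sum_p h_{(p)}h'\otimes a_{(n-p-1)}a'.$$
Unless $h,h'$ are both multiples of the vacuum, the first factor has a vacuum component only for $p\ge1$. So for $n\le0$ the map $\Pi$ preserves the $n$-th product modulo $C_2=\mathrm{span}\{a_{(-2)}a'\}\subset\mathcal D$. It also commutes with $\partial$, and in spin at least two its kernel lies in the space $\mathcal D$ of $V^0$. Hence for $d\ge2$ it identifies

$$G_d=V_d^0/\mathcal D$$

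with the space of spin $d$ generators of $\mathcal N^k$. From now on I work in $V^0$.

Let $F_\ell\subset V^0$ be spanned by monomials of *length* at most $\ell$, that is, with at most $\ell$ currents. Call the $E_c^r$ and the *loops* $e_{ii}(-1-r)\mathbf 1$ *atoms*. A neutral monomial is a directed graph with equal in- and out-degree at each vertex. Up to shorter terms it therefore factors into atoms. Fix one normally ordered product for each unordered factorization into two or more atoms.

By skew symmetry and quasi-associativity, reordering or rebracketing a product changes it by derivatives and products of smaller total length. Induction on length then gives two facts:

- $F_\ell$ is spanned by $\mathbf 1$, the atoms and the chosen products of length at most $\ell$;
- $\mathcal D$ is spanned by the chosen products and the derivatives of atoms.

Let $\chi:V\to V/C_2(V)=\mathbb C[\xi_{ij}]$ be the usual map, with $\chi(e_{ij}(-n)u)=\delta_{n1}\xi_{ij}\chi(u)$ for $n\ge1$. Write $\xi_{ii}=-k\eta_i$ and define

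$$\Phi=\chi\circ e^{\eta(1)},\qquad \eta(1)=\sum_i\eta_i\,e_{ii}(1),$$

treating the $\eta_i$ as scalars in the exponential. The exponential shifts $e_{ii}(-1)$ by $k\eta_i$, so $\Phi=\chi\Pi$ on $V^0$. There $\Phi$ kills derivatives and loops. It sends $u_{(-1)}v$ to $\Phi(u)\Phi(v)$, and $u_{(0)}v$ to the Lie–Poisson bracket $\{\Phi(u),\Phi(v)\}$.

Spin becomes total degree in $\xi,\eta$. For a monomial $M$ in the off-diagonal $\xi$, the symbol $[M]$ extracts its coefficient, a polynomial in $\eta$.

For $i\ne j$ put $x_{ij}=\eta_i-\eta_j$ and $b_{ij}=\xi_{ij}\xi_{ji}$. The map $\Phi$ is computed from

$$e^{\eta(1)}e_{ij}(n)e^{-\eta(1)}=\sum_{s\ge0}\frac{x_{ij}^s}{s!}\,e_{ij}(n+s).\tag{6}$$

Let $x_1,\dots,x_m$ be the forms $x_{ij}$ along the edges of $c$, and let $\xi_c$ be the product of the corresponding $\xi_{ij}$. In multi-index notation,

$$\Phi(E_c^r)=\frac{x^r}{r!}\,\xi_c+(\text{terms with fewer than $m$ off-diagonal factors}).\tag{7}$$

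For cycles of length two, with $x=x_{ij}$,

$$\Phi\big(E_{(ij)}^{(r,s)}\big)=\frac{x^r(-x)^s}{r!\,s!}\Big(b_{ij}-\frac{k\,x^2}{r+s+2}\Big).\tag{8}$$

For $s=0$ this is the sum of the contributions of the modes $-1,0,1$ in (6). The general case follows from $\Phi\partial=0$. These polynomials also occur in [10].

For $c=(123)$ write $b_1,b_2,b_3$ for $b_{12},b_{23},b_{31}$. The exponential sends $e_{23}(-1)e_{31}(-1)\mathbf 1$ to itself plus $x_2e_{21}(-1)\mathbf 1$. Applying $e_{12}(n)$ for $n=-1,0,1,2$, and then $\chi$, gives respectively
$$\xi_c+x_2b_1,\qquad b_3-b_2-kx_1x_2,\qquad -kx_1,\qquad k.$$
Hence

$$\Phi(E_{(123)}^0)=\xi_c+\gamma,\qquad \gamma=x_2b_1-x_1b_2+x_1b_3-k\big(x_1^2x_2+\tfrac13x_1^3\big).\tag{9}$$

### 3.2 Decoupling of the redundant fields

Fix a set $S$ of $m\ge2$ indices, and let $V^0(S)$ be the subalgebra of $V^0$ built from these indices. Let $G_S$ be its quotient by its own space $\mathcal D$ and by all $V^0(S')$ with $S'\subsetneq S$. Then $G_S$ is spanned by the atoms whose cycle passes through all of $S$.

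Under $E_c^r\leftrightarrow x^r/r!$ the derivative is multiplication by $x_1+\dots+x_m$. So each $f$ in the ring $A_S=\mathbb C[x_{ij}:i,j\in S]$ defines a class $f[c]\in G_S$. The basic rule is

$$u\equiv\sum_c\big([\xi_c]\Phi(u)\big)[c]\qquad\text{for }u\in F_{m+1}\cap V^0(S).\tag{10}$$

For atoms this is (7). For a product of length at most $m+1$ both sides vanish. Indeed, $\xi_c$ cannot be split into neutral monomials, so it could only come from a factor of length $m$. The other factor is then a loop, which $\Phi$ kills.

If a monomial of length $m+2$ has two factorizations, the difference of the two products lies in $F_{m+1}\cap\mathcal D$. Then (10) gives a relation. I use three cases.

*Chords.* Suppose $a,b\in S$ are not neighbours on $c$; I call $\{a,b\}$ a chord. The monomial $E_{(ab)}^0E_c^r$ also factors into two cycles shorter than $m$, whose product contributes nothing to (10). By (8),
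$$\tfrac k2\,x_{ab}^2\,x^r[c]=0.$$

*Edges.* Let $m\ge3$ and let $a\to b$ be an edge of $c$. Multiply an atom of $c$ by the two-cycle on $\{a,b\}$. Put one derivative on either of the two copies of $e_{ab}$, and any derivatives on the other edges of $c$. By (8), the two placements differ by
$$\big(\tfrac k2-\tfrac k3\big)x_{ab}^3f[c]=0,$$
where $f$ is any monomial in the other edges. These monomials span $A_S$.

*Pairs.* For $m=2$ and $s\ge0$, compare $E^{(1,s+1)}E^{(0,0)}$ with $E^{(1,0)}E^{(0,s+1)}$. This gives
$$k\Big(\frac16-\frac1{(s+3)(s+4)}\Big)x^{s+4}[c]=0.$$
The coefficient is never zero, so only the fields of item 1 remain.

For $m\ge3$ we have found $I_c[c]=0$, where $I_c\subset A_S$ is the ideal generated by the squares of the chords and the cubes of the edges. The squares $x_\beta^2$, over all pairs $\beta\subset S$, are a basis of the quadratic forms. So $A_S/I_c$ has the bases
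$$\{1\},\qquad\{x_1,\dots,x_{m-1}\},\qquad\{x_1^2,\dots,x_m^2\}$$
in degrees $0,1,2$. These give item 2.

For $m\ge4$ nothing survives in higher degree. Let $x=x_{ab}$ be an edge and $l$ a third index. At least one of $y=x_{bl}$ and $y=x_{la}$ is a chord. Modulo $I_c$ we then have $y^2=x^3=(x+y)^3=0$, whence $x^2y=0$. These $y$ together with $x$ span the linear forms, so all cubics vanish.

For $m=3$ the cubics modulo $I_c$ are spanned by
$$x_1^2x_2\equiv-x_1x_2^2\equiv x_1x_3^2,$$
and the quartics vanish. There is one more relation, which joins the two orientations. To find it, define for any cycle of length $m\ge3$

$$\lambda_c(u)=[\xi_c]\Phi(u)+\frac k2\sum_\beta x_\beta^2\,[\xi_cb_\beta]\Phi(u)\ \in A_S/I_c .\tag{11}$$

The sum runs over all pairs in $\{1,\dots,N\}$. Polynomials in $\eta$ are sent to $A_S$ by a fixed linear substitution that is the identity on $A_S$.

Take $S=\{1,2,3\}$, $c=(123)$, $\bar c=(132)$, and spin six. Among products of length at most five, only a triangle times a two-cycle can contribute to (11). By (8), a two-cycle with $s$ derivatives contributes a multiple of $\big(\frac12-\frac1{s+2}\big)x_\beta^{s+2}$, which is zero modulo $I_c$. Thus (10) extends to

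$$u\equiv\lambda_c(u)[c]+\lambda_{\bar c}(u)[\bar c]\qquad\text{for }u\in F_5\cap V_6^0(S).\tag{12}$$

The automorphism $\theta:e_{ij}\mapsto-e_{ji}$ acts on polynomials by $\xi_{ij}\mapsto-\xi_{ji}$, $\eta\mapsto-\eta$. By (9), $\Phi(-\theta E_c^0)=\xi_{\bar c}+\gamma$. Since $\xi_c\xi_{\bar c}=b_1b_2b_3$, the product of $E_c^0$ and $-\theta E_c^0$ differs from a product of three two-cycles by an element of $F_5\cap\mathcal D$.

On this element both functionals in (12) equal $\gamma$ with $b_i$ replaced by $kx_i^2/2$. This value is $(\frac{3k}2-k)x_1^2x_2$. Therefore

$$x_1^2x_2\,\big([c]+[\bar c]\big)=0,\tag{13}$$

and only item 3 remains. By induction on $|S|$, the fields of (A) span every $G_d$.

### 3.3 Independence of the generators

Let $m\ge3$ and $d-m\in\{0,1,2\}$. I claim that $\lambda_c$ vanishes on $\mathcal D$ in spin $d$, in the whole of $V^0$.

Since $\Phi$ kills derivatives and states of spin one, it is enough to take $u_{(-1)}v$ with both spins at least two. Chords drop out of the sum in (11). For any other $\beta$, the only factorization of $\xi_cb_\beta$ into two nonconstant neutral monomials is $\xi_c\cdot b_\beta$. So a contribution needs one factor of spin $m$ and one of spin two. The image of the latter is a combination of the polynomials $b_\beta-kx_\beta^2/2$. On each of these the two terms of (11) cancel, which proves the claim.

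The functionals together give a map

$$\Lambda:G_d\longrightarrow M_d=\bigoplus_{\substack{|S|\ge3\\ 0\le d-|S|\le2}}\ \bigoplus_{c\text{ on }S}(A_S/I_c)_{d-|S|}\,[c].$$

Let $Z_d\subset G_d$ be spanned by items 1 and 3. By (7), $\Lambda$ kills $Z_d$. On item 2 it is triangular with respect to cycle length, with unit diagonal. Hence

$$\Lambda:G_d/Z_d\xrightarrow{\ \sim\ }M_d .\tag{14}$$

Since $Z_d=0$ for $d\ge7$, this proves (A) in those spins.

For $d\le6$ a count suffices. Let $n_d$ be the sum, over neutral monomials of spin $d$, of the number of their factorizations into atoms minus one. The monomials label a basis of $V_d^0$. The spanning set of $\mathcal D$ found in Section 3.1 therefore gives
$$\dim G_d\ge\#\{\text{atoms of spin }d\}-\#\{\text{atoms of spin }d-1\}-n_d .$$

Apart from loops, a product of several cycles with spin at most six has lengths $(2,2)$, $(2,3)$, $(2,4)$, $(3,3)$ or $(2,2,2)$. Inspecting these shapes, factorization is unique except for the following monomials of spin six, each of which has exactly two factorizations:

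- one for each pair, from the pair relation with $s=0$;
- three for each oriented triangle, from the edge relations;
- one for each triple, namely $\xi_c\xi_{\bar c}$;
- two for each oriented cycle of length four, from its chords.

These are exactly the numbers of fields removed in Section 3.2 from the atoms modulo derivatives, for $d\le6$. The lower bound therefore equals the size of the list, and (A) is proved.

### 3.4 Integer level and matrix traces

Let $k\ge2$ be an integer. The algebra $\mathcal K_k$ is obtained by dividing by the ideal $J$ generated by $e_{1N}(-1)^{k+1}\mathbf 1$ [15]. Its space of generators is $G_d/J_d$, where $J_d$ is the image of $J\cap V^0_d$. By (14) it is enough to find $\Lambda(J_d)$ and $J_d\cap Z_d$.

For $t,s\in\mathbb C^N$ put $y_i=t_is_i$, and assume $\sum y_i=0$. Define

$$T=\sum_{i,j}t_is_je_{ij},\qquad T_o=\sum_{i\ne j}t_is_j\xi_{ij},\qquad f=\sum_iy_i\eta_i,\qquad v_n=\frac{T(-1)^n}{n!}\mathbf 1 .$$

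Every nonzero $T$ is conjugate to $e_{1N}$, so $v_n\in J$ for $n>k$. For any matrix $g$ one has $[[g,T],T]=-2\,\mathrm{tr}(gT)\,T$. Hence

$$g(1)v_n=(k-n+1)\,\mathrm{tr}(gT)\,v_{n-1},\qquad g(p)v_n=0\quad(p\ge2).\tag{15}$$

Thus the span of all the $v_n$, for all $T$, is stable under the nonnegative modes. Moreover $J$ is spanned by products of negative modes acting on the $v_{k+1}$. It follows that $\Phi(J)$ lies in the ideal generated by the polynomials $(T_o-kf)^{k+1}$.

A *path cover* $\mu$ of $S$ is a set of edges dividing $S$ into $r=m-|\mu|\ge1$ disjoint directed paths, with single points allowed. Put
$$\sigma(\mu)=\sum_{c\supset\mu}[c].$$
Let $R_d\subset M_d$ be spanned by the elements
$$g\,\sigma(\mu),\qquad g\in A_S,\quad \deg g=j=d-|S|,\quad r\ge k+1-j.$$
I claim that

$$\Lambda(J_d)=R_d .\tag{16}$$

Both inclusions use the fact that the coefficient of $\prod\xi_{ab}^{n_{ab}}$ in $T_o^n/n!$, for $\sum n_{ab}=n$, is $\prod(t_as_b)^{n_{ab}}/n_{ab}!$.

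*The inclusion $\Lambda(J_d)\subset R_d$.* It suffices to evaluate (11) on a polynomial $g(\eta)\,\xi_\mu T_o^n$ of degree $m+j$, where $\xi_\mu$ is any off-diagonal monomial and $n+\deg g\ge k+1$.

The term $[\xi_c]$ is nonzero only if $\deg g=j$ and $\mu$ is a path cover with $n$ paths. It then gives a multiple of $g\,\sigma(\mu)$, which lies in $R_d$.

The term $[\xi_cb_\beta]$, with $\beta=\{a,b\}$, occurs only for $j=2$ and $\deg g=0$. In that case $|\mu|\le m+1-k$. Delete all factors $\xi_{ab},\xi_{ba}$ from $\mu$ to obtain $\mu'$. The coefficient vanishes unless $c\supset\mu'$. For such $c$ it depends only on whether $c$ contains $a\to b$, $b\to a$, or neither. There are three cases.

- If $\beta\not\subset S$, the result is a multiple of $x_\beta^2\sigma(\mu')$.
- If $\beta\subset S$ and $\mu'=\mu$, the two orientations give the same coefficient, and $x_\beta^2$ kills the other cycles. The result is a multiple of $x_\beta^2\sigma(\mu)$.
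- If $\beta\subset S$ and $\mu'\ne\mu$, the result is a combination of $x_\beta^2\sigma(\mu'\cup\{a\to b\})$ and $x_\beta^2\sigma(\mu'\cup\{b\to a\})$.

Every cover that appears has at most $|\mu|$ edges, hence at least $k-1$ paths. So all these terms lie in $R_d$.

*The inclusion $R_d\subset\Lambda(J_d)$.* Let $\mu$ be a cover of $S$ with $r\ge k+1-j$ paths. Take $t,s$ supported on $S$, with all entries nonzero there. Let $w\in J$ be the neutral part of
$$\prod_{(a\to b)\in\mu}e_{ab}(-1)\;v_{r+j}.$$
The components of $\Lambda(w)$ on proper subsets of $S$ lie in $R_d$. By induction on $|S|$ they may be ignored.

Apply (6) and move the nonnegative modes to the right. Then $\Phi(w)$ is the neutral part of $\xi_\mu\Phi(v_{r+j})$, plus terms $g(\eta)\,\xi_{\mu'}(T_o')^{n}$ with $|\mu'|<|\mu|$ and $\deg g\ge1$, where $T'$ is another matrix of the same kind. These extra terms contribute to (11) only polynomial multiples of $\sigma(\mu')$, which has more paths. By descending induction on $r$ they too may be ignored.

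From (15), the coefficient of $f^jT_o^r/r!$ in $\Phi(v_{r+j})$ is
$$\gamma_0=1,\qquad\gamma_1=-r,\qquad\gamma_2=\tfrac12\big(r(r+1)+k\big).$$
Divide by the product of $t_a$ over the ends of the paths and of $s_b$ over their starting points. We find that $\Lambda(J_d)$ contains

$$\gamma_jf^j\sigma(\mu)+\delta_{j2}\,\frac k2\sum_{\beta=\{a,b\}\subset S}y_ay_b\,x_\beta^2\,\rho_\beta ,\tag{17}$$

where

$$\rho_\beta=\begin{cases}\frac12\sigma(\mu)&\text{if $\mu$ has no edge on }\beta,\\ \sigma(\mu)&\text{if $\mu$ has an edge on $\beta$ inside a longer path},\\ \sigma(\mu)+\frac12\sigma(\bar\mu)&\text{if that edge is a whole path}.\end{cases}$$

Here $\bar\mu$ is $\mu$ with that edge reversed. The halves come from a squared factor in $\xi_cb_\beta/\xi_\mu$. The reversed term occurs only in the last case: a cycle containing $a\to b$ has no other edge entering $b$ or leaving $a$.

Expression (17) is polynomial in $y$, so it lies in $\Lambda(J_d)$ for every $y$ supported on $S$ with $\sum y_i=0$. Choose $y_a=1$, $y_b=-1$ and the other entries zero, so that $f=x_{ab}$.

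For $j\le1$ this gives the claim at once. For $j=2$, the coefficient of $x_{ab}^2\sigma(\mu)$ is $\gamma_2-k/4>0$ in the first case and $r(r+1)/2>0$ in the second. In the third case, the relations for $\mu$ and $\bar\mu$ form a $2\times2$ system with diagonal entries $r(r+1)/2$ and off-diagonal entries $-k/4$. It is invertible, because $r(r+1)/2\ge k(k-1)/2>k/4$. This proves (16).

*The quotient $M_d/R_d$.* By the theorem of Razmyslov and Procesi [16], the multilinear trace identities of $n\times n$ matrices form the ideal of the group algebra of the symmetric group generated by the antisymmetrizer on $n+1$ letters. Here a permutation stands for the product of the traces along its cycles.

This ideal is spanned by the signed sums over all permutations with prescribed values outside a set of $r\ge n+1$ letters. All full cycles have the same sign. Modulo products of traces, such a sum is therefore either zero or $\pm\sigma(\mu)$ for a cover with $r$ paths, and every such cover occurs.

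So the part of $M_d/R_d$ belonging to $S$ has dimension $\tau_m(k)$ for $j=0$ and $(m-1)\tau_m(k-1)$ for $j=1$. For $j=2$, decompose along the basis $x_\beta^2$ and recall that $x_\beta^2$ kills the cycles in which $\beta$ is a chord. The dimension is $\binom m2\tau'_m(k-2)$. This gives the last sum in (5).

*The space $J_d\cap Z_d$.* For $d\le k$ we have $J_d=0$. For $k<d\le5$ we have $Z_d\subset J_d$, because the $SU(2)$ generators of spin greater than $k$ vanish in the simple quotient for $k=2,3,4$ [5,10]. It remains to treat $d=6$ with $k\le5$.

For $k=5$, the space $J_6$ is spanned by the neutral parts of the $v_6$. These are fixed by $\theta$, since a generic $T$ is conjugate to its transpose by a diagonal matrix. On the other hand $\theta$ sends $x_1^2x_2[c]$ to $x_1^2x_2[\bar c]$, so by (13) it acts as $-1$ on $Z_6$. Hence $J_6\cap Z_6=0$.

For $k\le4$, work with $S=\{1,2,3\}$. Let $D=(E^0_{(12)})_{(0)}$. This is a derivation that preserves $J$ and $\mathcal D$ and raises length by at most one. On polynomials it acts as $\{b_1,\cdot\}$, so it kills $b_1$ and the $\eta_i$, and

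$$Db_3=-Db_2=\xi_c-\xi_{\bar c},\qquad D(\xi_c+\xi_{\bar c})=kx_1(\xi_c-\xi_{\bar c}),$$
$$D(\xi_c-\xi_{\bar c})=kx_1(\xi_c+\xi_{\bar c})+2b_1(b_3-b_2).$$

Let $u=D^2E_{(23)}^{(1,0)}\in F_4$. By (10) its class in $G_S$ is $-kx_1x_2([c]+[\bar c])$. This lies in $R_5$, since the empty cover has $3\ge k-1$ paths. As $Z_5\subset J_5$, we get $u\in J+\mathcal D$, and hence $Du\in J+\mathcal D$. But

$$\Phi(Du)=-x_2\,(k^2x_1^2+4b_1)(\xi_c-\xi_{\bar c}).$$

By (12) and (13), the class of $Du$ is $-2k(k+2)\,x_1^2x_2[c]$. Thus $Z_6\subset J_6$, and (B) is proved.

*The highest spin.* It is known that $\tau_m(k)\ne0$ exactly when $m\le\nu(k)$, and that $\nu(k)\ge k(k+1)/2$ [16,17].

Deleting one letter maps the cycles of length $m+1$ onto those of length $m$. It sends $\sigma(\mu)$ with $r$ paths to a multiple of some $\sigma(\mu')$ with at least $r-1$ paths. So $\tau_m(n-1)\ne0$ implies $\tau_{m+1}(n)\ne0$.

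Since $\tau'_m\le\tau_m$, a nonzero term of spin $m+j$ in the last sum of (5) forces $\tau_{m+j}(k)\ne0$, that is, $m+j\le\nu(k)$. The first two terms of (5) obey the same bound because $\nu(k)\ge k(k+1)/2$. When $N\ge\nu(k)$, the term with $m=\nu(k)$ and $j=0$ is present. This proves (C).

## 4 Conclusions and Further Remarks

Equations (3)–(5) give the generators of the $SU(N)_k$ parafermion algebra in the Fock space of $N-1$ bosons, together with their exact number in each spin. For $N=2$ they describe the $\mathcal W_k$ algebra of [1] with one boson, with no expansion in a background charge and no need for explicit null states.

For $SU(3)$ the numbers $\tau_3(n)=\tau'_3(n)$ are $0$ for $n\le1$, $1$ for $n=2$ and $2$ for $n\ge3$. The spin content is then as follows, with exponents denoting multiplicities.

| Algebra | Spins of the minimal generators |
|---|---|
| $\mathcal K_2$ | $2^3,\ 3$ |
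| $\mathcal K_3$ | $2^3,\ 3^5,\ 4^2$ |
| $\mathcal K_4$ | $2^3,\ 3^5,\ 4^7,\ 5^3$ |
| $\mathcal K_k$ for $k\ge5$, and $\mathcal N^k$ for $k\ne0$ | $2^3,\ 3^5,\ 4^7,\ 5^9,\ 6$ |

The universal algebra of $SU(4)$ has spins $2^6,3^{14},4^{28},5^{48},6^{28}$, and for every $N\ge4$ the highest spin of the universal algebra is $N+2$. At level two, for any $N$, the unitary algebra has $\binom N2$ generators of spin two, $\binom N3$ of spin three, and no others.

The appearance of $k\times k$ matrices is consistent with level–rank duality [18]. By (C), finding the highest spin at level $k$ is the same problem as finding $\nu(k)$. The known values $\nu(2)=3$, $\nu(3)=6$ and $\nu(4)=10$ [17] are therefore the highest spins at those levels. In general $k(k+1)/2\le\nu(k)\le k^2$ [17], with a recent improvement of the upper bound in [19]. Each $\tau_m(n)$ and $\tau'_m(n)$ is the corank of an explicit finite matrix, but I do not have a closed form for them.

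The proof uses a property of $SU(N)$: every indecomposable neutral product of root currents is a simple cycle. Other root systems have indecomposable products with repeated roots, and $\Phi$ no longer distinguishes all placements of the derivatives. Their spin content is not determined here.
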